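\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage[utf8]{inputenc}
\usepackage{csquotes}
\usepackage{mathtools}

\newcommand{\LC}{\mathsf{LC}}
\newcommand{\LCb}{\LC_{\beta}}
\newcommand{\Ub}{\Upsilon_{\beta}}
\newcommand{\Uliar}{\Upsilon_{\mathsf{liar}}}
\newcommand{\UCL}{\Upsilon_{\mathsf{CL}}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\conv}{=_{\beta}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\rep}{\Rrightarrow}
\newcommand{\step}{\Rightarrow}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Easiness of fixpoints: $Y\Omega_3$ is not easy}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Easiness of fixpoints}
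\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Lambda calculus}
\keywords{lambda calculus, easy terms, consistency, fixpoints, monads, 2-signatures}

\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Since the work of Jacopini, a closed lambda term is called \enquote{easy} if it can be consistently equated with every closed term.
The methods for proving easiness developed by Berarducci and Intrigila, and later by Bertini, leave open a basic case: the fixpoint $Y\Omega_3$ of the term $\Omega_3=(\lambda x.xxx)(\lambda x.xxx)$.

Here we settle this problem: $Y\Omega_3$ is not easy.
We regard an extension of the lambda calculus as a monad presented by a 2-signature, in the sense of Ahrens, Hirschowitz, Lafont, and Maggesi.
We introduce a small 2-signature expressing a liar paradox, and we make it act in every model of the equation $\Omega_3M=M$, for an explicit term $M$.
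The same 2-signature gives the corresponding result for combinatory logic.

We also give a criterion for easiness, stated in terms of the initial model of a 2-signature.
Together, our results classify the fixpoints of all the terms $\omega_n\cdots\omega_n$ with $j\geq2$ factors, where $\omega_n=\lambda x.x\cdots x$ has $n\geq 2$ occurrences of $x$ in its body: they are easy if and only if $j$ and $n-2$ are not coprime.
In particular, $Y(\omega_n\omega_n)$ is easy if and only if $n$ is even.
\end{abstract}

\section{Introduction}

This article is about the consistency of equations added to the untyped lambda calculus.
A closed term $X$ is \emph{easy} if, for every closed term $M$, the $\lambda\beta$-calculus extended with $X=M$ does not identify all terms.
Easiness is a strong way of saying that a term carries no information.
The first example, due to Jacopini \cite{Jacopini}, is $(\lambda x.xx)(\lambda x.xx)$.

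Now let $\omega_3:=\lambda x.xxx$ and $\Omega_3:=\omega_3\omega_3$.
The term $\Omega_3$ never reduces to an abstraction, but it is not easy.
Indeed it reduces to $\Omega_3\omega_3$, so that equating it with the identity $I$ forces $I=\omega_3$.
Next, consider the fixpoint $Y\Omega_3$, where $Y$ is a fixpoint combinator.
The equation $Y\Omega_3=M$ yields $\Omega_3M=M$, which prescribes the value of $\Omega_3$ at the single argument $M$.
This interferes with the reduction of $\Omega_3$ only when $M$ becomes equal to $\omega_3$.
The difficulty is that $M=\omega_3$ may be a \emph{consequence} of the equation.
Whether $Y\Omega_3$ is easy is the question left open by \cite{BI96,Bertini}; to our knowledge, it has not been answered since.

Let us show at once how the interference can be exploited. Put
\[
 W[t]:=\lambda x.\,x\,(t\,x)\,x,\qquad C:=\lambda y_1\dots y_6.\,I,\qquad E:=\lambda y_1y_2.\,C ,
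\]
so that $W[I]\conv\omega_3$, $W[t]\,E\conv C$ and $\omega_3\,W[C]\,E\conv I$.
Choose a closed term $D$ such that $D\,p\,q\conv p\,W[D\,q\,p]\,E$, and set
\begin{equation}\label{eq:M}
 M:=W[D\,\omega_3\,\Omega_3].
\end{equation}
From $\Omega_3M=M$ we derive successively
\begin{itemize}
 \item $D\,\Omega_3\,\omega_3=\Omega_3\,M\,E=M\,E=C$;
 \item $D\,\omega_3\,\Omega_3=\omega_3\,W[C]\,E=I$, hence $M=\omega_3$;
 \item $\Omega_3=\Omega_3\,\omega_3=\Omega_3\,M=M=\omega_3$.
\end{itemize}
By the third line, the left-hand sides of the first two are equal. So $C=I$, and the calculus collapses.

This computation uses very little of the lambda calculus.
What it does use can be stated in terms of the presentations of monads of Ahrens, Hirschowitz, Lafont, and Maggesi \cite{AHLM}.
There, operations and equations form a \emph{2-signature}, which makes sense in any monad, and a translation out of the presented language is obtained by making the 2-signature act in the target.
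We express the computation as a 2-signature, and obtain a general obstruction to easiness (see Theorem~\ref{thm:obstruction}).

Our second problem is to understand when this obstruction is the only one.
We prove a criterion for easiness (see Theorem~\ref{thm:criterion}), whose main hypothesis concerns the initial model of one auxiliary 2-signature, independent of $M$.
For the natural family of terms containing $\Omega_3$, the two results are complementary, and the answer depends on a greatest common divisor (see Theorem~\ref{thm:main}).

We work out this family in Section~\ref{sec:examples}, and we transfer the obstruction to combinatory logic in Section~\ref{sec:recursion}.

\subparagraph*{Scope}
Easiness is understood with respect to $\beta$-conversion.
Our negative results hold a fortiori in the presence of $\eta$; our positive results are proved for $\beta$ only.
Besides the initiality theorem of \cite{AHLM}, we use only textbook facts such as the Church--Rosser theorem \cite{Barendregt}.
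The proofs have not been checked by computer.

\subparagraph*{Related work}
Jacopini's theorem was given a semantic proof by Baeten and Boerboom \cite{BB}, and his syntactic technique was analysed by Kuper \cite{Kuper}.
Jacopini and Venturini Zilli \cite{JVZ} extended the theorem to recurrent terms of order zero, and Berarducci \cite{Berarducci} to mute terms.
Intrigila \cite{Intrigila}, and Berarducci and Intrigila \cite{BI93}, showed that a term may be consistent with all closed normal forms without being easy.

The closest works are \cite{BI96} and \cite{Bertini}.
In \cite{BI96}, Berarducci and Intrigila build Church--Rosser extensions of the calculus from \enquote{confining classes} and infinite normal forms.
Terms such as $Y\Omega_3$, whose infinite normal form is a proper subtree of itself, are the hard case for this method.
Bertini \cite{Bertini} enlarges the class of terms $M$ known to be consistent with $Y\Omega_3$, and studies the critical case in which $M=\omega_3$ is derivable.
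The term \eqref{eq:M} belongs to this case.

Several of our tools have earlier sources.
Replacing one equation by a confluent family of rules goes back to Mitschke (see \cite[Section~15.3]{Barendregt}) and is also the strategy of \cite{BI96}; our Proposition~\ref{prop:quotient} is a variant of Mitschke's theorem.
Mutually recursive terms which are forced to coincide appear in the proof, by Plotkin and Selinger, that a pair of generalized Mal'cev operators is inconsistent \cite{Selinger}.
The counting of steps in Section~\ref{sec:proof-criterion} is in the spirit of step-indexing \cite{AM}.

Finally, \cite{AHLM} proves that algebraic 2-signatures have initial models, and does not consider whether these models are trivial.

\section{2-signatures for the lambda calculus}
\label{sec:signatures}

In this section, we recall the part of \cite{AHLM} that we need, and we fix notation.

For a monad $R$ on $\Set$, we think of $R(V)$ as the set of terms with free variables in $V$.
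An \textbf{$R$-module} is a functor $T\colon\Set\to\Set$ with an associative and unital substitution $T\cdot R\to T$.
Examples are $R$ itself, its derivative $R'(V):=R(V+\{*\})$, and finite products of modules.
We write $\Theta$, $\Theta'$ and $1$ for the assignments sending $R$ to $R$, to $R'$ and to the final module.

An \textbf{algebraic 1-signature} $\Sigma$ is a family of operation symbols, each having as its source a finite product of iterated derivatives of $\Theta$.
A model of $\Sigma$ is a monad $R$ with, for each symbol, a module morphism from the corresponding module to $R$.
An \textbf{equation} is a pair of parallel module morphisms, given naturally in the model.
All our equations have target $\Theta$, and their source is a finite product of copies of $\Theta$ and $\Theta'$.
An algebraic 1-signature together with a (possibly infinite) family of such equations is an \textbf{algebraic 2-signature} $\Upsilon$.
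An \textbf{action} of $\Upsilon$ in a monad is an interpretation of the operations satisfying the equations, and a \textbf{model} of $\Upsilon$ is a monad with an action.

\begin{theorem}[\cite{AHLM}]\label{thm:initial}
The category of models of an algebraic 2-signature $\Upsilon$ has an initial object $\widehat\Upsilon$.
\end{theorem}

Thus every action of $\Upsilon$ in $R$ induces a monad morphism $\widehat\Upsilon\to R$ preserving the operations. This is the \textbf{recursion principle}.

The operations $\app\colon\Theta\times\Theta\to\Theta$ and $\abs\colon\Theta'\to\Theta$, without equations, present the monad $\LC$ of lambda terms up to renaming of bound variables.
Adding the equation $\app(\abs(t),u)=t[*:=u]$ gives a 2-signature $\Ub$, whose initial model is the monad $\LCb$ of terms modulo $\beta$-conversion.
Through the initial morphism, a lambda term with $k$ free variables defines a module morphism $R^k\to R$ in each model $R$ of $\Ub$.
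Convertible terms define the same morphism, and substitution of terms corresponds to composition.

On $\LC(V)$, we write $\equiv$ for equality, $\red$ for $\beta$-reduction in any number of steps, and $\conv$ for conversion.
The \textbf{closed} terms are the elements of $\LC(\emptyset)$.
Application associates to the left, and $I:=\lambda x.x$.
A \textbf{fixpoint} of a closed term $Z$ is a closed term $X$ such that $X\conv ZX$.
For instance, $YZ$ is a fixpoint of $Z$ for every fixpoint combinator $Y$.

\section{Easy terms and their models}
\label{sec:easy}

In this section we phrase easiness in terms of 2-signatures, and we state our results.

\subsection{Consistency}

\begin{definition}
A monad $R$ is \textbf{trivial} if each set $R(V)$ has at most one element.
A 2-signature is \textbf{consistent} if it has a nontrivial model.
\end{definition}

A closed term defines a module morphism $1\to R$, naturally in the monad $R$ equipped with $\app$ and $\abs$.
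Hence a pair of closed terms is an equation from $1$ to $\Theta$.
Given a family $\mathcal E$ of such pairs, we denote by $\Ub[\mathcal E]$ the algebraic 2-signature obtained by adding them to $\Ub$, and by $\LCb[\mathcal E]$ its initial model.

The quotient of $\LC$ by provable equality in $\lambda\beta+\mathcal E$ is a model of $\Ub[\mathcal E]$, and the initial morphism from $\LC$ to any model of $\Ub[\mathcal E]$ factors uniquely through it.
So this quotient is $\LCb[\mathcal E]$, and our notion of consistency is the usual one.

\begin{definition}
A closed term $X$ is \textbf{easy} if $\Ub[X=M]$ is consistent for every closed term $M$.
\end{definition}

\subsection{An obstruction to easiness}

For a term $W\in\LC(\{v\})$, we abbreviate $W[v:=t]$ to $W[t]$.

\begin{theorem}[Obstruction]\label{thm:obstruction}
Let $Z$ and $F$ be closed terms, let $W\in\LC(\{v\})$, and put $A:=W[I]$. Suppose that:
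\begin{enumerate}
 \item\label{obs-head} $W\conv\lambda x_1\dots x_a.\,x_b\,W_1\cdots W_h$ for some $1\le b\le a$ and some terms $W_1,\dots,W_h$;
 \item\label{obs-free} $F\,W\conv v\,N_1\cdots N_r$ for some terms $N_1,\dots,N_r$;
 \item\label{obs-collapse} every model of $\Ub[ZA=A]$ satisfies $Z=F$.
\end{enumerate}
Then there is a closed term $M$ such that $\Ub[ZM=M]$ is inconsistent.
In particular, no fixpoint of $Z$ is easy.
\end{theorem}

We prove this theorem in Section~\ref{sec:proof-obstruction}.

\subsection{A criterion for easiness}

In the example of the introduction, the equation $ZA=A$ turns $Z$ into an abstraction.
Our criterion applies when even the stronger equations $ZN=A$, for all closed $N$, do not.

\begin{definition}
A closed term is \textbf{inert} if none of its reducts is an abstraction.
An \textbf{inert set} is a set of inert terms which is closed under $\beta$-reduction.
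\end{definition}

Inert terms are also known as closed terms of order zero.
By the Church--Rosser theorem, a closed term is inert if and only if it is not convertible to an abstraction.
If $t$ is inert and $N$ is closed, then the reducts of $tN$ are the terms $t'N'$ with $t\red t'$ and $N\red N'$; in particular $tN$ is inert.
A closed normal form is an abstraction, so a normal form has no inert subterm.

\begin{theorem}[Criterion]\label{thm:criterion}
Let $A$ be a closed normal form, let $\cS$ be an inert set, and put $\cZ:=\{sN\mid s\in\cS,\ N\text{ closed}\}$. Suppose that:
\begin{enumerate}
 \item\label{crit-spine} if $tN$ is a subterm of a member of $\cS$, with $t$ inert and $N$ closed, then $N\equiv A$;
 \item\label{crit-inert} in the monad $\LCb[(P=A)_{P\in\cZ}]$, no member of $\cS$ is equal to a closed abstraction.
\end{enumerate}
Then, for every $Z\in\cS$ and every closed term $M$, the equations
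\begin{equation}\label{eq:goal}
 ZM=M\qquad\text{and}\qquad Z(ZN)=M\quad\text{for all closed }N
\end{equation}
hold together in a nontrivial model of $\Ub$.
In particular, every fixpoint of $Z$ is easy.
\end{theorem}

We prove this theorem in Section~\ref{sec:proof-criterion}.

\subsection{The classification}

For a term $t$ and $j\geq1$, we write $t^{[j]}$ for the application $t\,t\cdots t$ with $j$ factors.
We put $\omega_n:=\lambda x.x^{[n]}$ and $\Omega_n:=\omega_n^{[2]}$.

\begin{theorem}\label{thm:main}
Let $n,j\geq2$, and let $X$ be a fixpoint of $\omega_n^{[j]}$.
Then $X$ is easy if and only if $\gcd(j,n-2)\neq1$.
In particular, for any fixpoint combinator $Y$, the term $Y\Omega_n$ is easy if and only if $n$ is even.
\end{theorem}

In Section~\ref{sec:examples}, we deduce this statement from the two previous theorems.

\section{Proof of Theorem~\ref{thm:obstruction}}
\label{sec:proof-obstruction}

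We first present the paradox on its own, without any reference to the lambda calculus.

\begin{definition}
The \textbf{liar 2-signature} $\Uliar$ has operations
\[
 \op z,\op f,\op i,\op c\colon 1\to\Theta,\qquad
 \op w,\op e\colon\Theta\to\Theta,\qquad
 \op d,\ (-\cdot-)\colon\Theta\times\Theta\to\Theta .
\]
Writing $\op m$ for the derived constant $\op w(\op d(\op f,\op z))$, its equations are
\begin{align}
 \op d(p,q)&=\op e\bigl(p\cdot\op w(\op d(q,p))\bigr), \tag{L1}\label{L1}\\
 \op e(\op w(p))&=\op c, \tag{L2}\label{L2}\\
 \op e(\op f\cdot\op w(\op c))&=\op i, \tag{L3}\label{L3}\\
 \op z\cdot\op m&=\op m. \tag{L4}\label{L4}
\end{align}
\end{definition}

The sources of these equations are $\Theta\times\Theta$, $\Theta$, $1$ and $1$, so $\Uliar$ is algebraic.

\begin{lemma}\label{lem:liar}
Every model of $\Uliar$ satisfies $\op z\cdot\op w(\op i)=\op w(\op i)$.
If it satisfies $\op z=\op f$, then it satisfies $\op c=\op i$.
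\end{lemma}

\begin{proof}
By \eqref{L1}, \eqref{L4} and \eqref{L2}, in this order,
\[
 \op d(\op z,\op f)=\op e(\op z\cdot\op m)=\op e(\op m)=\op c .
\]
By \eqref{L1}, this equality, and \eqref{L3},
\[
 \op d(\op f,\op z)=\op e\bigl(\op f\cdot\op w(\op d(\op z,\op f))\bigr)=\op e(\op f\cdot\op w(\op c))=\op i .
\]
Hence $\op m=\op w(\op i)$, and the first claim is \eqref{L4}.
If $\op z=\op f$, then $\op d(\op z,\op f)=\op d(\op f,\op z)$, which is the second claim.
\end{proof}

It remains to give an action of $\Uliar$.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Put $\ell:=r+a\geq1$ and
\[
 C:=\lambda y_1\dots y_\ell.\,I,\qquad E:=\lambda y_1\dots y_h.\,C .
\]
Let $\vec E$ stand for $a$ successive arguments equal to $E$. Let $D$ be a fixpoint of the closed term $\lambda d\,p\,q.\,p\,W[d\,q\,p]\,\vec E$, and put $M:=W[D\,F\,Z]$.

Let $R$ be a model of $\Ub[ZM=M]$.
We interpret $\op z,\op f,\op i,\op c$ in $R$ by $Z,F,I,C$, and the other operations by
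\[
 \op w(p):=W[p],\qquad \op e(p):=p\,\vec E,\qquad \op d(p,q):=D\,p\,q,\qquad p\cdot q:=p\,q .
\]
Then $\op m$ is interpreted by $M$. We check the four equations.
\begin{itemize}
 \item Equation \eqref{L1} holds by the choice of $D$.
 \item By hypothesis~\ref{obs-head}, the term $W[p]\,\vec E$ is convertible to $E$ applied to $h$ arguments, hence to $C$. This is \eqref{L2}.
 \item By hypothesis~\ref{obs-free}, the term $F\,W[C]\,\vec E$ is convertible to $C$ applied to $r+a$ arguments, hence to $I$. This is \eqref{L3}.
 \item Equation \eqref{L4} is $ZM=M$.
\end{itemize}
By the first part of Lemma~\ref{lem:liar}, $R$ satisfies $ZA=A$.
By hypothesis~\ref{obs-collapse}, it satisfies $Z=F$.
By the second part of the lemma, it satisfies $C=I$.

Now let $t\in R(V)$.
Apply both $C$ and $I$ to the argument $\lambda y_2\dots y_\ell.\,t$, where the $y_i$ are fresh, followed by $\ell-1$ copies of $I$.
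The results are $I$ and $t$ respectively.
Thus $t=I$, and $R$ is trivial.

Finally, if $X$ is a fixpoint of $Z$, then every model of $\Ub[X=M]$ satisfies $ZM=ZX=X=M$, and is therefore trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}
\label{sec:proof-criterion}

We first describe the initial models of certain 2-signatures by confluent relations.
We then explain how to choose such a 2-signature for a given term $M$.

\subsection{Replacement}

\begin{definition}
Let $\cX$ be an inert set and let $B$ be a closed term.
For $P,Q\in\LC(V)$, we write $P\rep_{\cX}Q$ if $Q$ is obtained from $P$ by replacing with $B$ some pairwise disjoint occurrences of members of $\cX$ (possibly none).
We write $P\step_\cX Q$ if $P\conv P'\rep_\cX Q'\conv Q$ for some $P',Q'\in\LC(V)$.
We call $B$ the \textbf{target} of these relations.
\end{definition}

Thus $P\rep_\cX Q$ holds exactly in the following cases: $P\in\cX$ and $Q\equiv B$ (a replacement \textbf{at the root}); $P$ and $Q$ are the same variable; $P$ and $Q$ are both applications, or both abstractions, with related components.

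\begin{lemma}\label{lem:basic}
Let $\cX$ be an inert set, and fix a target.
\begin{enumerate}
 \item\label{basic-compat} The relations $\rep_\cX$ and $\step_\cX$ are reflexive, and compatible with application, abstraction and substitution.
 \item\label{basic-beta} If $P\rep_\cX Q$ and $P\red P'$, then there is $Q'$ such that $Q\red Q'$ and $P'\rep_\cX Q'$.
 \item\label{basic-reduct} If $P\step_\cX Q$, then there are $P',Q'$ such that $P\red P'\rep_\cX Q'\conv Q$.
 \item\label{basic-test} Suppose $P\step_\cX Q$. If $P$ is convertible to an abstraction, then so is $Q$. If $P$ has a normal form, then $Q\conv P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~\ref{basic-compat}, only substitution needs a comment.
If $P\rep_\cX Q$ and $\sigma(x)\rep_\cX\tau(x)$ for all $x$, then $P\sigma\rep_\cX Q\tau$ by induction on $P$, because the members of $\cX$ and the target are closed.
The statement for $\step_\cX$ follows, since conversion has the same compatibilities.

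For item~\ref{basic-beta}, it suffices to treat the contraction of one redex $(\lambda x.P_1)P_2$.
If the redex lies within a replaced occurrence, then this occurrence remains in $\cX$ after the contraction, and we take $Q':=Q$.
Otherwise, note that $\lambda x.P_1$ is not a replaced occurrence, since it is not inert.
So $Q$ contains, at the same position, a redex $(\lambda x.Q_1)Q_2$ with $P_i\rep_\cX Q_i$.
We contract it and apply item~\ref{basic-compat}.

Item~\ref{basic-reduct} follows from item~\ref{basic-beta} and the Church--Rosser theorem.

For item~\ref{basic-test}, we may assume that $P$ is itself an abstraction, respectively a normal form, and we apply item~\ref{basic-reduct}.
An abstraction is not replaced at the root, and a normal form has no subterm in $\cX$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $\cX\subseteq\cX'$ and $\cY$ be inert sets, all used with the same target $B$. Suppose that
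\begin{itemize}
 \item if $P\in\cX$ and $P\rep_\cY Q$, then $Q\in\cX'\cup\{B\}$;
 \item if $P\in\cY$ and $P\rep_\cX Q$, then $Q\in\cY\cup\{B\}$.
\end{itemize}
If $P\step_\cX Q_1$ and $P\step_\cY Q_2$, then there is $T$ such that $Q_1\step_\cY T$ and $Q_2\step_{\cX'}T$.
\end{lemma}

\begin{proof}
By the Church--Rosser theorem and Lemma~\ref{lem:basic}(\ref{basic-beta}), we may replace $P,Q_1,Q_2$ with convertible terms such that $P\rep_\cX Q_1$ and $P\rep_\cY Q_2$.
We find $T$ with $Q_1\rep_\cY T$ and $Q_2\rep_{\cX'}T$ by induction on $P$.
If one of the two replacements is at the root, the hypotheses show that $T:=B$ works.
Otherwise the three terms are the same variable, or they have the same outermost constructor and we apply the induction hypothesis to their components.
\end{proof}

\begin{definition}
An inert set $\cX$ is \textbf{$B$-stable} if, for the target $B$, the conditions $P\in\cX$ and $P\rep_\cX Q$ imply $Q\in\cX\cup\{B\}$.
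\end{definition}

\begin{proposition}\label{prop:quotient}
Let $\cX$ be $B$-stable.
Two terms are equal in $\LCb[(P=B)_{P\in\cX}]$ if and only if they have a common reduct for the transitive closure $\step_\cX^*$.
In particular, this monad is nontrivial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commute} with $\cX=\cX'=\cY$, the relation $\step_\cX$ has the diamond property.
So having a common reduct is an equivalence relation.
It contains conversion and the pairs $(P,B)$ for $P\in\cX$.
By Lemma~\ref{lem:basic}(\ref{basic-compat}), it is compatible with application, abstraction and substitution.
The quotient of $\LC$ by this relation is therefore a model of $\Ub[(P=B)_{P\in\cX}]$, and the recursion principle gives the direct implication.
Conversely, terms related by $\step_\cX$ are equal in every model of this 2-signature.

By Lemma~\ref{lem:basic}(\ref{basic-test}), two distinct variables have no common reduct.
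\end{proof}

\subsection{Guards}

For the rest of this section, we fix $A$, $\cS$ and $\cZ$ as in Theorem~\ref{thm:criterion}, a term $Z\in\cS$, and a closed term $M$.
Note that $\cZ$ is an inert set.
From now on, the relations $\rep$ and $\step$ are considered between closed terms, and their target is $M$.

We cannot in general equate all of $\cZ$ with $M$.
The reason is that members of $\cS$ may have subterms $sA\in\cZ$, which creates overlaps.
We therefore look for a set of arguments which contains $M$, omits $A$, and is preserved by the replacements that it induces.

\begin{definition}
For a set $\cG$ of closed terms, we put
\begin{align*}
 \cN(\cG)&:=\cG\cup\{N\text{ closed}\mid N\text{ is convertible to a member of }\cZ\},\\
 \cX(\cG)&:=\{sN\mid s\in\cS,\ N\in\cN(\cG)\}\subseteq\cZ .
\end{align*}
If $\cG$ is invariant under conversion of closed terms, then $\cX(\cG)$ is an inert set.
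Such a set $\cG$ is a \textbf{guard} if $M\in\cG$, $A\notin\cG$, and $\cG$ is closed under $\rep_{\cX(\cG)}$.
\end{definition}

\begin{lemma}\label{lem:guard}
If there is a guard, then the equations \eqref{eq:goal} hold in a nontrivial model of $\Ub$.
\end{lemma}

\begin{proof}
Let $\cG$ be a guard, and write $\cN:=\cN(\cG)$ and $\cX:=\cX(\cG)$.
Since $A$ is an abstraction and the members of $\cZ$ are inert, we have $A\notin\cN$.
By hypothesis~\ref{crit-spine} of the theorem, no member of $\cS$ has a subterm in $\cX$.
Hence, for $s\in\cS$ and $N$ closed,
\begin{equation}\label{eq:shape}
 sN\rep_\cX Q\quad\text{implies that}\quad Q\equiv M,\ \text{ or }\ Q\equiv sN'\text{ with }N\rep_\cX N'.
\end{equation}

We claim that $\cN$ is closed under $\rep_\cX$.
For the members of $\cG$, this is assumed.
If $N$ is convertible to a member of $\cZ$ and $N\rep_\cX N'$, then Lemma~\ref{lem:basic}(\ref{basic-reduct}) and \eqref{eq:shape} show that $N'$ is convertible to $M$ or to a member of $\cZ$.
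This proves the claim.

By the claim and \eqref{eq:shape}, the set $\cX$ is $M$-stable.
It contains $ZM$ and all the terms $Z(ZN)$ with $N$ closed.
We conclude by Proposition~\ref{prop:quotient}.
\end{proof}

\subsection{Faithful integers}

To find a guard, we compare the unrestricted replacement $\step_\cZ$, whose target is $M$, with the model in which all members of $\cZ$ are equal to $A$.
We abbreviate $\step_\cZ$ to $\step$, and we write $\step^k$ for its $k$-th power, $\step^0$ being conversion.
These powers increase with $k$.
We write $P\approx Q$ if $P$ and $Q$ are equal in $\LCb[(P=A)_{P\in\cZ}]$.

\begin{definition}
The two \textbf{tests} are the set of closed terms convertible to $A$, and the set of closed terms convertible to an abstraction.
An integer $k\geq0$ is \textbf{faithful} if, for each test $O$ and each closed term $P$,
\[
 P\step^kQ\text{ for some }Q\in O\qquad\text{implies}\qquad P\approx Q'\text{ for some }Q'\in O .
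\]
\end{definition}

The integer $0$ is faithful, and the faithful integers form an initial segment.
By Lemma~\ref{lem:basic}(\ref{basic-test}), each test is closed under $\step_\cX$, for every inert set $\cX$.

\begin{lemma}\label{lem:faithful}
Let $k$ be faithful.
\begin{enumerate}
 \item\label{faith-inert} If $s\in\cS$ and $s\step^kt$, then $t$ is inert.
 \item\label{faith-root} If $P\in\cZ$ and $P\step^kA$, then $M\step^kA$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ were not inert, faithfulness would make $s$ equal to a closed abstraction modulo $\approx$, contradicting hypothesis~\ref{crit-inert} of the theorem.

For the second item, write $P\equiv sN$ with $s\in\cS$.
We show by induction on $i\le k$ that, whenever $P\step^iQ$, either $M\step^iQ$, or $Q\conv tN'$ for closed terms $t,N'$ with $s\step^it$.
This is clear for $i=0$, and the first alternative passes from $i$ to $i+1$.
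So suppose that $tN'\step Q_1$ with $s\step^it$ and $i<k$.
Since $t$ is inert, Lemma~\ref{lem:basic}(\ref{basic-reduct}) gives $t'N''\rep_\cZ Q_1'\conv Q_1$ with $t\red t'$.
If this replacement is at the root, then $Q_1\conv M$.
Otherwise $Q_1'$ is an application whose left component $t''$ satisfies $t'\rep_\cZ t''$, hence $s\step^{i+1}t''$.

For $Q\equiv A$ and $i=k$, the second alternative is impossible, because $tN'$ is inert.
\end{proof}

The next lemma is the main step.
It says that a test passed within $k$ steps is still passed within $k$ steps after a replacement, provided that the arguments of the replaced terms cannot reach $A$ in that time.
Since the bound does not grow, the lemma can be applied any number of times.

\begin{lemma}\label{lem:project}
Let $k$ be faithful.
Let $\cX\subseteq\cZ$ be an inert set such that no member $sN$ of $\cX$ satisfies $N\step^kA$.
Let $O$ be a test.
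If $U\rep_\cX U'$ and $U\step^kQ$ with $Q\in O$, then $U'\step^kQ'$ for some $Q'\in O$.
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $\cP_i$ be the set of closed applications $tN$ such that
\begin{itemize}
 \item every $t'$ with $t\step^it'$ is inert, and
 \item $N\step^iA$ does not hold.
\end{itemize}
The first condition implies that $t$ is inert, and both conditions are invariant under conversion of $t$ and $N$.
Hence $\cP_i$ is an inert set.
Using Lemma~\ref{lem:faithful}(\ref{faith-inert}), we have
\[
 \cX\subseteq\cP_k\subseteq\cP_{k-1}\subseteq\dots\subseteq\cP_0 .
\]

For $1\le i\le k$, we check the hypotheses of Lemma~\ref{lem:commute} for the sets $\cP_i\subseteq\cP_{i-1}$ and $\cZ$.
\begin{itemize}
 \item Let $tN\in\cP_i$ and $tN\rep_\cZ T$. Then $T\equiv M$, or $T\equiv t'N'$ with $t\step t'$ and $N\step N'$. In the latter case, $T\in\cP_{i-1}$.
 \item Let $sN\in\cZ$, with $s\in\cS$, and $sN\rep_{\cP_i}T$. A member of $\cP_i$ is the application of an inert term to a closed term other than $A$. By hypothesis~\ref{crit-spine} of the theorem, $s$ has no such subterm. Hence $T\equiv M$, or $T\equiv sN'\in\cZ$.
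\end{itemize}

Now write $U\conv U_0\step U_1\step\cdots\step U_k\equiv Q$, and put $U'_0:=U'$, so that $U_0\step_{\cP_k}U_0'$.
Applying Lemma~\ref{lem:commute} $k$ times, we obtain terms $U'_0\step U'_1\step\cdots\step U'_k$ such that $U_i\step_{\cP_{k-i}}U'_i$ for each $i$.
Since $O$ is closed under $\step_{\cP_0}$, we have $U'_k\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We distinguish three cases.

\emph{First case: $M\approx A$.}
Then the equations \eqref{eq:goal} hold in $\LCb[(P=A)_{P\in\cZ}]$.
This monad is nontrivial, since $Z\not\approx A$ by hypothesis~\ref{crit-inert}.

\emph{Second case: $M\not\approx A$ and every integer is faithful.}
Let $\cG$ be the set of closed terms $N$ such that $N\step^kA$ holds for no $k$.
It contains $M$ by faithfulness, and it omits $A$.
It is closed under $\step$, hence under conversion and under $\rep_{\cX(\cG)}$.
So $\cG$ is a guard, and Lemma~\ref{lem:guard} applies.

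\emph{Third case: some integer is not faithful.}
Let $k$ be the largest faithful integer.
There are a test $O$ and closed terms $P\step P_1\step^kQ\in O$ such that $P$ is not equal modulo $\approx$ to any member of $O$.
Write the first step as $P\conv P'\rep_\cZ P''\conv P_1$.
Put a fresh variable at all the replaced positions of $P'$, and abstract over it.
This gives a closed term $H$ such that
\[
 HM\conv P_1\qquad\text{and}\qquad HA\approx P .
\]
We define
\[
 \cG:=\{N\text{ closed}\mid HN\step^kQ'\text{ for some }Q'\in O\}.
\]
This set is invariant under conversion and contains $M$.

We claim that no $N\in\cN(\cG)$ satisfies $N\step^kA$.
Suppose first that $N\in\cG$ and $N\step^kA$.
As $k$ is faithful, we have $N\approx A$, and $HN\approx Q'$ for some $Q'\in O$.
Then $P\approx HA\approx HN\approx Q'$, which contradicts the choice of $P$.
This proves the claim for the members of $\cG$, and in particular for $M$.
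For terms convertible to members of $\cZ$, it now follows from Lemma~\ref{lem:faithful}(\ref{faith-root}).

The claim shows that $A\notin\cG$, and that Lemma~\ref{lem:project} applies to $\cX(\cG)$.
If $N\in\cG$ and $N\rep_{\cX(\cG)}N'$, then $HN\rep_{\cX(\cG)}HN'$, so that lemma gives $N'\in\cG$.
Thus $\cG$ is a guard, and Lemma~\ref{lem:guard} applies again.

Finally, a fixpoint $X$ of $Z$ satisfies $X\conv Z(ZX)$, so \eqref{eq:goal} implies $X=M$.
\end{proof}

\section{Examples of fixpoints}
\label{sec:examples}

In this section we apply our two criteria, and prove Theorem~\ref{thm:main}.
We fix $n,j\geq2$, and we put
\[
 \omega:=\omega_n,\qquad Z:=\omega^{[j]},\qquad g:=\gcd(j,n-2).
\]
For $i\geq2$, the term $\omega^{[i]}$ has exactly one redex, and contracting it gives $\omega^{[i+n-2]}$.

\subsection{The coprime case}

\begin{proposition}\label{prop:coprime}
If $g=1$, then no fixpoint of $Z$ is easy.
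\end{proposition}

\begin{proof}
We have $n\geq3$, since $\gcd(j,0)=j\geq2$.
We apply Theorem~\ref{thm:obstruction} with $F:=\omega$ and
\[
 W:=\lambda x.\,x\,(v\,x)\,\underbrace{x\cdots x}_{n-2},
\]
so that $A\equiv W[I]\conv\omega$.
Hypothesis~\ref{obs-head} is clear.
Hypothesis~\ref{obs-free} holds because
\[
 \omega\,W\ \red\ W^{[n]}\ \red\ W\,(vW)\,\underbrace{W\cdots W}_{2n-4}\ \red\
 v\,W\,\bigl(v(vW)\bigr)\,\underbrace{(vW)\cdots(vW)}_{n-2}\,\underbrace{W\cdots W}_{2n-4}.
\]
For hypothesis~\ref{obs-collapse}, consider a model of $\Ub[\omega^{[j+1]}=\omega]$.
It satisfies $\omega^{[i+j]}=\omega^{[i]}$ for all $i\geq1$.
As $g=1$, there is $u\geq0$ such that $u(n-2)$ is congruent to $1$ modulo $j$.
Hence the model satisfies $Z=\omega^{[j+u(n-2)]}=\omega^{[1]}=F$.
\end{proof}

\begin{example}
For $n=3$ and $j=2$, the construction of Section~\ref{sec:proof-obstruction} yields the term \eqref{eq:M}.
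Its subterm $D\,\omega_3\,\Omega_3$ is convertible to $\Omega_3$ applied to some arguments.
So the B\"ohm tree of $M$ is the finite tree $\lambda x.x\bot x$.
\end{example}

\subsection{The case of a common divisor}

\begin{proposition}\label{prop:divisor}
If $g\geq2$, then every fixpoint of $Z$ is easy.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $A:=\omega$ and
\[
 \cS:=\{\omega^{[i]}\mid i\text{ is a positive multiple of }g\}.
\]
Since $g\geq2$ and $g$ divides $n-2$, this is an inert set.
It contains $Z$, since $g$ divides $j$.
The closed applications occurring in $\omega^{[i]}$ are its prefixes $\omega^{[i']}$ with $2\le i'\le i$, and their right component is $\omega$.
This gives hypothesis~\ref{crit-spine}.

For hypothesis~\ref{crit-inert}, we consider $\rep_\cZ$ with target $\omega$.
Let $\omega^{[i]}\in\cS$.
Its subterms in $\cZ$ are the prefixes $\omega^{[h+1]}$, where $h$ is a multiple of $g$ and $0<h<i$.
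These are nested, so at most one of them is replaced in one step, and the result is then $\omega^{[i-h]}\in\cS$.
Thus $\cS$ is closed under $\rep_\cZ$.
It follows that $\cZ$ is $\omega$-stable.
It also follows, by Lemma~\ref{lem:basic}(\ref{basic-reduct}), that every $\step_\cZ^*$-reduct of a member of $\cS$ is convertible to a member of $\cS$, and hence is inert.
On the other hand, every $\step_\cZ^*$-reduct of an abstraction is convertible to an abstraction, by Lemma~\ref{lem:basic}(\ref{basic-test}).
By Proposition~\ref{prop:quotient}, no member of $\cS$ is equal to an abstraction in $\LCb[(P=\omega)_{P\in\cZ}]$.
\end{proof}

Propositions~\ref{prop:coprime} and~\ref{prop:divisor} together prove Theorem~\ref{thm:main}.

\subsection{Infinite normal forms}

The classification cannot be read off the infinite normal forms of \cite{Berarducci}, now called Berarducci trees.

\begin{corollary}
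Let $Y$ be a fixpoint combinator.
The terms $Y\Omega_4$ and $Y(\Omega_4\,\omega_4)$ have the same Berarducci tree.
The first is easy and the second is not.
\end{corollary}

\begin{proof}
When $t$ is inert, the tree of $tN$ is the application of the tree of $t$ to the tree of $N$.
For every $i\geq2$, we have $\omega_4^{[i]}\red\omega_4^{[i+1]}\,\omega_4$.
So all these terms have the same tree $T=((\cdots\,\omega_4)\,\omega_4)\,\omega_4$, and all their fixpoints have the tree $T(T(T\cdots))$.
The second statement is Theorem~\ref{thm:main} for $n=4$ and $j=2,3$.
\end{proof}

\section{Recursion}
\label{sec:recursion}

The 2-signature $\Uliar$ has no binding operation, so it can be translated into languages without abstraction.
In this section we translate it into combinatory logic.
This shows that the failure of easiness does not depend on rewriting under a binder.

Let $\UCL$ be the 2-signature with a binary application, two constants $\op K$ and $\op S$, and the equations $\op K\,p\,q=p$ and $\op S\,p\,q\,t=p\,t\,(q\,t)$.
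Put $\op I:=\op S\op K\op K$.
The usual combinatory versions of $\omega_3$ and $\Omega_3$ are $\bar\omega:=\op S(\op S\op I\op I)\op I$ and $\bar\Omega:=\bar\omega\,\bar\omega$.

\begin{proposition}
There is a closed combinatory term $M$ such that $\UCL$ extended with $\bar\Omega M=M$ is inconsistent.
Hence no fixpoint of $\bar\Omega$ can be consistently equated with $M$.
\end{proposition}

\begin{proof}
Write $\op K^it$ for $\op K(\op K(\cdots(\op K\,t)))$, with $i$ occurrences of $\op K$.
We interpret $p\cdot q$ by application, and we set
\[
 \op z:=\bar\Omega,\quad \op f:=\bar\omega,\quad \op i:=\op I,\quad \op c:=\op K^6\op I,\quad
 \op w(p):=\op S(\op S\,\op I\,p)\,\op I,\quad \op e(p):=p\,(\op K^2\op c).
\]
By combinatory completeness, there is a closed term $G$ satisfying $G\,t\,p\,q=\op e\bigl(p\cdot\op w(t\,t\,q\,p)\bigr)$.
We set $\op d(p,q):=G\,G\,p\,q$ and $M:=\op w(\op d(\bar\omega,\bar\Omega))$.

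Let $R$ be a model of $\UCL$ satisfying $\bar\Omega M=M$.
Equations \eqref{L1} and \eqref{L4} hold by construction.
Since $\op w(p)\,q=q\,(p\,q)\,q$, equation \eqref{L2} holds.
With $W:=\op w(\op c)$, we have
\[
 \bar\omega\,W=W\,W\,W=\op c\,W\,(\op c(\op cW))\,(\op cW)\,W\,W,
\]
and supplying a sixth argument to $\op c$ gives \eqref{L3}.

We have thus defined an action of $\Uliar$ in $R$, and the induced morphism $\widehat{\Uliar}\to R$ is the announced translation.
Since $\op w(\op I)=\bar\omega$, the first part of Lemma~\ref{lem:liar} gives $\bar\Omega\,\bar\omega=\bar\omega$.
But $\bar\Omega=\bar\Omega\,\bar\omega$, so $\bar\Omega=\bar\omega$, and the second part gives $\op c=\op I$.
For any $t\in R(V)$, applying both sides to $\op K^5t$ and then to five copies of $\op I$ gives $\op I=t$.
Hence $R$ is trivial.
\end{proof}

\end{document}
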